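\documentclass[letterpaper,11pt]{amsart}
\usepackage{amssymb,mathtools,stmaryrd}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Cc}{{\mathbb C}}
\newcommand{\Rr}{{\mathbb R}}
\newcommand{\Zz}{{\mathbb Z}}
\newcommand{\Pp}{{\mathbb P}}
\newcommand{\Aa}{{\mathbb A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\ini}{in}

\title[A lifting lemma for well-poised embeddings]{A lifting lemma for well-poised
embeddings of torus quotients and arrangement varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

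\begin{document}

\begin{abstract}
An embedding is well-poised if each of its monomial-free initial ideals is prime.
Cummings and Manon proved that this property descends to GIT quotients by quasi-tori,
gave a criterion for it to pass from the base of a $T$-variety to the $T$-variety, and
deduced that semi-canonical embeddings of affine arrangement varieties are well-poised.
We derive all three results from one elementary lemma, which lifts initial forms along
a monomial map one polynomial at a time. The proof for arrangement varieties needs no
equations for the variety, no Gr\"obner bases, and no theorem of tropical geometry.
The proof for quotients needs neither normality nor finiteness of the weight spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns embeddings all of whose tropical degenerations are integral. Put
$P=\Cc[x_0,\dots,x_m]$. A vector $w\in\Rr^{m+1}$ gives the monomial $x^v$ the
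\emph{weight} $\langle w,v\rangle$. The \emph{initial form} $\ini_w(f)$ of a polynomial
is the sum of its terms of least weight, and the initial forms of the elements of an
ideal $I\subseteq P$ generate the \emph{initial ideal} $\ini_w(I)$. We write $\Trop(I)$
for the set of $w$ such that no monomial lies in $\ini_w(I)$.

\begin{definition}
A prime ideal $I$ without monomials, or the embedded variety $V(I)$, is
\emph{well-poised} if $\ini_w(I)$ is prime for every $w\in\Trop(I)$. For a subvariety
of $\Pp^q$ or of $\Aa^p\times\Pp^q$, the term refers to its homogeneous ideal.
\end{definition}

The notion is due to Ilten and Manon \cite{IM}, who constructed \emph{semi-canonical}
embeddings of affine rational $T$-varieties of complexity one and showed that they are
well-poised. Cummings and Manon \cite{CM} went on to prove three theorems relating the
property to torus actions. Our purpose is to give these theorems a short common proof.
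The first is about quotients by a quasi-torus, that is, by a product of a torus and a
finite abelian group. We prove it in Section \ref{sec-quotients}.

\begin{theorem}\label{thm-quotient}
Let a quasi-torus $H$ act on a well-poised affine variety $X$, with the coordinates as
eigenfunctions. Then every nonempty GIT quotient $X\sslash_\alpha H$ has a well-poised
embedding in some $\Aa^p\times\Pp^q$. If all $H$-invariant regular functions on $X$ are
constant, it has one in $\Pp^q$.
\end{theorem}

This contains \cite[Theorem 1.2]{CM}, where $X$ is also required to be normal, with
constant invariants and finite-dimensional weight spaces. That the coordinates are
eigenfunctions is implicit there, since the quotient is embedded by the monomials of a
fixed degree.

In Section \ref{sec-Tvar} we pass in the other direction, from a projective base $Y$ to
the affine $T$-variety $X(\D)$ of a polyhedral divisor $\D$ on $Y$. Here $N$ is the
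cocharacter lattice of $T$, and $\mathbf 1=(1,\dots,1)$.

\begin{theorem}\label{thm-Tvar}
Let $Y\subseteq\Pp^m$ be projectively normal with homogeneous ideal $I$, and let $\D$
be a polyhedral divisor on $Y$ pulled back from $\Pp^m$ as in Section \ref{sec-pdiv}.
Let $J_\D$ be the ideal of a semi-canonical embedding of $X(\D)$. There is a linear
isomorphism
\[
  \bigl(\Trop(I)/\Rr\mathbf 1\bigr)\times N_\Rr\;\cong\;\Trop(J_\D),
\]
and the initial ideal of $J_\D$ at the image of $(w,z)$ is prime whenever $\ini_w(I)$
is prime. In particular, if $Y$ is well-poised, then so is $X(\D)$.
\end{theorem}

The criterion in \cite[Theorem 1.4]{CM} is phrased in an affine chart of $Y$ and
includes a condition on the degrees of a Gr\"obner basis. Corollary \ref{cor-degree}
recovers it by showing that its hypotheses force $\ini_w(I)$ to be prime.

An affine \emph{arrangement variety} is a variety $X(\D)$ whose base is a projective
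space and whose polyhedral divisor is supported on a hyperplane arrangement of full
rank. The ideal $I$ is then linear, and we obtain \cite[Theorem 1.5]{CM}.

\begin{theorem}\label{thm-arr}
Every semi-canonical embedding of an affine arrangement variety is well-poised.
\end{theorem}

The only earlier proofs we know are those of \cite{CM} and, in complexity one,
\cite{IM}. Both papers approach Theorem \ref{thm-arr} by finding equations for $X(\D)$.
In \cite[\S4]{CM}, each member of a Gr\"obner basis for $Y$ is assigned a degree
polyhedron, and module generators of these polyhedra yield generators of the ideal. The
construction is repeated over a degeneration of $Y$, and the two generating sets are
compared. Quotients are handled in \cite[\S3]{CM} by a separate argument, with
valuations, Khovanskii bases, and a Veronese subring for each tropical cone.

Lemma \ref{lem-lift} replaces both arguments. Given a candidate initial form, we factor
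out a monomial, complete what remains to an element of $I$ of the same degree, and
multiply the monomial back in. The whole proof of Theorem \ref{thm-arr} consists of this
step, a direct check that every tropical weight comes from the base (Lemma
\ref{lem-weights}), and row reduction (Lemma \ref{lem-linear}).

Several ingredients are borrowed. The easy inclusion in Lemma \ref{lem-lift} is a
version of \cite[Lemma 2.2]{Sullivant}. Shibuta \cite[\S\S3.3--3.4]{Shibuta} proved the
corresponding equality, for nonnegative integer weights, for subrings of a
$\Zz^d$-graded polynomial ring that are sums of graded pieces. This is essentially the
case needed for quotients. The semi-canonical construction, the description of its
graded pieces as monomial multiples of spaces of polynomials, and the idea of comparing
degenerations of $X(\D)$ with those of $Y$ come from \cite{IM,CM}. What we add is that
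Shibuta's equality survives when each graded piece is shifted by its own Laurent
monomial, provided $\ini_w(I)$ is prime and monomial-free, and that this makes the
equations unnecessary.

\section{Preliminaries}

\subsection{Initial ideals and Laurent polynomials}

In every grading that we consider, the variables are homogeneous. We call a polynomial
\emph{isobaric} if all its terms have the same weight. Two elementary facts will be used
throughout.

\smallskip\noindent\textbf{(A)} \emph{The ideal $\ini_w(I)$ is graded by weight. An
isobaric polynomial $h$ of weight $s$ lies in it if and only if $h+h'\in I$ for some
$h'$ whose terms all have weight greater than $s$. If $I$ and $h$ are homogeneous for
some grading, then $h'$ can be chosen homogeneous of the same degree as $h$.}

\smallskip
Indeed, a monomial times an initial form is an initial form, so $\ini_w(I)$ is the linear
span of the initial forms. An element $h$ of weight $s$ is therefore a combination of
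initial forms of weight $s$, and the same combination of the corresponding elements of
$I$ is $h+h'$. The converse is clear. For the last claim, discard the other homogeneous
components of $h+h'$.

Now let $M$ be a lattice with dual $N$, and let $L=\Cc[\Zz^{m+1}\times M]$ be the Laurent
polynomial ring with monomials $x^v\chi^u$. For an ideal $Q\subseteq P$, the extension
$QL$ consists of the elements $x^a\sum_u f_u\chi^u$ with $a\in\Zz^{m+1}$ and $f_u\in Q$.

\smallskip\noindent\textbf{(B)} \emph{If $Q$ contains no monomial, then $QL\neq L$. If
$Q$ is also prime, then $QL$ is prime and $QL\cap P=Q$.}

\smallskip
This holds because $L/QL$ is a Laurent polynomial ring over the localization of $P/Q$ at
$x_0\cdots x_m$.

\subsection{Polyhedral divisors}\label{sec-pdiv}

We use the setting of \cite[\S\S2.2, 4.1]{CM}; the general theory is in \cite{AH}. Let
$Y\subseteq\Pp^m$ be a projectively normal variety lying in no coordinate hyperplane, and
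let $D_i$ be the divisor cut on $Y$ by $x_i$. Let $\sigma\subseteq N_\Rr$ be a pointed
rational polyhedral cone. Let each of $\Delta_0,\dots,\Delta_m$ be either empty or the
Minkowski sum of $\sigma$ and a rational polytope, and assume the properness condition
\[
  \Delta_0+\dots+\Delta_m\subsetneq\sigma .
\]
For $u\in\sigma^\vee$, let $\Delta_i(u)$ be the minimum of $u$ on $\Delta_i$, or $\infty$
if $\Delta_i$ is empty. The polyhedral divisor $\D=\sum_i\Delta_i\otimes D_i$ defines
$X(\D)=\Spec R(\D)$, where
\[
  R(\D)=\bigoplus_{u\in\sigma^\vee\cap M}
  H^0\Bigl(Y,\OO\bigl(\textstyle\sum_i\lfloor\Delta_i(u)\rfloor D_i\bigr)\Bigr)\chi^u .
\]
An infinite coefficient permits poles of any order. The $D_i$ need not be distinct. The
$M$-grading gives the action of $T=\Spec\Cc[M]$.

\section{Lifting Initial Forms}\label{sec-lift}

In this section we prove the lemma behind all three theorems. Grade $P$ by an abelian
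group $\Gamma$, by means of a homomorphism $\deg\colon\Zz^{m+1}\to\Gamma$.

\begin{definition}
A finitely generated monoid $S\subseteq\Zz^{m+1}\times M$ is \emph{layered} if each
nonempty layer $S_u=\{v\mid (v,u)\in S\}$ has the form
\begin{equation}\label{eq-layer}
  S_u=\{v\in\Zz^{m+1}\mid \deg v=d\ \text{ and }\ v_i\geq b_i\text{ for all }i\},
\end{equation}
where $d\in\Gamma$ and $b_i\in\Rr\cup\{-\infty\}$ may depend on $u$.
\end{definition}

Choose any generators $(v^{(j)},u^{(j)})$, $1\leq j\leq r$, of a layered monoid $S$. They
define a monomial map
\[
  \pi\colon\Cc[y_1,\dots,y_r]\to L,\qquad y_j\mapsto x^{v^{(j)}}\chi^{u^{(j)}},
\]
with image $\Cc[S]$. For an ideal $Q\subseteq P$ we put
\[
  J(Q)=\pi^{-1}(QL).
\]
A pair $(w,z)\in\Rr^{m+1}\times N_\Rr$ gives $x^v\chi^u$ the weight
$\langle w,v\rangle+\langle z,u\rangle$. Let $\pi^*(w,z)\in\Rr^r$ be the vector that gives
$y_j$ the weight of $\pi(y_j)$, and give $y_j$ the $M$-degree $u^{(j)}$. Then $\pi$
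preserves both weights and $M$-degrees. We \emph{lift} an element of $\Cc[S]$ by replacing
each of its monomials with one monomial in the $y_j$ that maps to it. Each term keeps its
weight.

\begin{lemma}\label{lem-lift}
Let $I\subseteq P$ be a $\Gamma$-homogeneous ideal, let $w\in\Trop(I)$ and $z\in N_\Rr$,
and put $\omega=\pi^*(w,z)$. Then $\omega\in\Trop(J(I))$. If $\ini_w(I)$ is prime, then
\[
  \ini_\omega(J(I))=J(\ini_w(I)),
\]
and this ideal is prime.
\end{lemma}

\begin{proof}
Put $Q=\ini_w(I)$. Let $F\in J(I)$, and write $\pi(F)=x^a\sum_u f_u\chi^u$ with
$f_u\in I$. As $\pi$ preserves weights, $\pi(\ini_\omega(F))$ is either zero or the initial
form of $\pi(F)$. The latter is a sum of some of the $x^a\ini_w(f_u)\chi^u$, so it lies in
$QL$. Thus $\ini_\omega(J(I))\subseteq J(Q)$. Monomials map to units of $L$, so by (B) none
lies in $J(Q)$. Hence $\omega\in\Trop(J(I))$.

Now let $Q$ be prime, so that $J(Q)$ is prime by (B). Since $J(Q)$ is graded by weight and
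by $M$, it suffices to prove the reverse inclusion for an isobaric $F\in J(Q)$ of a single
$M$-degree $u$. If $\pi(F)=0$, then $F$ lies in $J(I)$ and is its own initial form.
Otherwise write
\[
  \pi(F)=x^a\,h\,\chi^u,
\]
where $a_i$ is the least exponent of $x_i$ in $\pi(F)$. By \eqref{eq-layer}, we have
$a_i\geq b_i$ for all $i$, and $h$ is homogeneous of degree $d-\deg a$. Moreover $h$ is
isobaric and lies in $QL\cap P=Q$. By (A) there is a polynomial $h'$ of the same degree,
with all terms of greater weight, such that $h+h'\in I$. Every exponent $v$ of $x^ah'$
satisfies $\deg v=d$ and $v_i\geq a_i\geq b_i$, so $x^ah'\chi^u\in\Cc[S]$. Let $F'$ be a lift
of this element. Then
\[
  \pi(F+F')=x^a(h+h')\chi^u\in IL ,
\]
and all terms of $F'$ have greater weight than $F$. So $F$ is the initial form of
$F+F'\in J(I)$.
\end{proof}

To show that $J(I)$ is well-poised when $I$ is, it remains only to see that every point of
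$\Trop(J(I))$ has the form $\pi^*(w,z)$ with $w\in\Trop(I)$.

\section{GIT Quotients}\label{sec-quotients}

For quotients we get this from the same textbook fact as \cite{CM} does, namely
\cite[Corollary 3.2.13]{MS}: \emph{if $\phi$ is a monomial map of tori and $Z$ is a
subvariety of its source, then the tropicalization of $\overline{\phi(Z)}$ is the image of
the tropicalization of $Z$ under the induced linear map.} It is not used for Theorems
\ref{thm-Tvar} and \ref{thm-arr}.

\begin{proof}[Proof of Theorem \ref{thm-quotient}]
Write $X=V(I)$ and $R=P/I$. The character group $\Gamma$ of $H$ grades $P$, the ideal $I$ is
homogeneous, and $X\sslash_\alpha H=\Proj\bigoplus_{k\geq0}R_{k\alpha}\chi^k$. Take $M=\Zz$
and
\[
  S=\{(v,k)\in\Zz_{\geq0}^{m+1}\times\Zz_{\geq0}\mid\deg v=k\alpha\}.
\]
This monoid is finitely generated by Gordan's lemma, and it is layered with all $b_i=0$.
Replacing $\alpha$ by a positive multiple leaves the quotient unchanged and replaces
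$\Cc[S]$ by a Veronese subring. So we may assume that $S$ is generated by $p$ elements with
$k=0$, listed first, and $q+1$ elements with $k=1$. By (B),
\[
  \Cc[y]/J(I)\cong\Cc[S]/(\Cc[S]\cap IL)=\bigoplus_{k\geq0}R_{k\alpha}\chi^k ,
\]
so $J=J(I)$ is the ideal of an embedding of the quotient in $\Aa^p\times\Pp^q$. It is also
the ideal of the image of $(X\cap(\Cc^\times)^{m+1})\times\Cc^\times$ under a monomial map.
The quoted fact gives $\Trop(J)=\pi^*(\Trop(I)\times\Rr)$, and $J$ is well-poised by Lemma
\ref{lem-lift}.

Suppose that $R_0=\Cc$. Then $y_1,\dots,y_p$ take nonzero constant values $c_1,\dots,c_p$.
Let $\epsilon$ be the substitution $y_j\mapsto c_j$ for $j\leq p$, so that
$J=\epsilon^{-1}(J')$, where $J'$ is the ideal of the quotient in $\Pp^q$. Given
$\omega'\in\Trop(J')$, put $\omega=(0,\omega')$. Then
\[
  \ini_\omega(J)=\epsilon^{-1}(\ini_{\omega'}(J')).
\]
Here $\subseteq$ holds because $\epsilon$ preserves weights, and $\supseteq$ holds because
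$J$ contains $J'$ and the isobaric polynomials $y_j-c_j$. As the $c_j$ are nonzero, this
ideal contains no monomial, so it is prime. Since $\epsilon$ is onto, $\ini_{\omega'}(J')$ is
prime as well.
\end{proof}

\section{$T$-varieties over a Well-poised Base}\label{sec-Tvar}

Let $Y$ and $\D$ be as in Section \ref{sec-pdiv}, let $I$ be the homogeneous ideal of $Y$,
and grade $P$ by total degree.

\subsection{The semi-canonical presentation}

We recall the embedding from \cite[Definition 4.2]{CM}. The Laurent monomials $x^v$ of degree
zero with all $v_i\geq-\Delta_i(u)$ form a basis of the sections of
$\sum_i\lfloor\Delta_i(u)\rfloor V(x_i)$ on $\Pp^m$. So the construction of Section
\ref{sec-pdiv}, applied to $\Pp^m$ itself, gives the ring $\Cc[S]$ with
\[
  S=\{(v,u)\in\Zz^{m+1}\times M\mid u\in\sigma^\vee,\ \deg v=0,\
  v_i\geq-\Delta_i(u)\text{ for all }i\}.
\]
This is the set of lattice points of a rational polyhedral cone. It is therefore a finitely
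generated monoid, and it is visibly layered. Restriction of sections $\Cc[S]\to R(\D)$ is onto
by projective normality. A \emph{semi-canonical embedding} is the one given by the composition
\[
  \Cc[y_1,\dots,y_r]\xrightarrow{\ \pi\ }\Cc[S]\longrightarrow R(\D),
\]
where $\pi$ is built from a Hilbert basis of $S$. Any finite generating set will do for us. An
element $\sum_u f_u\chi^u$ restricts to zero exactly when every $f_u$ vanishes on the part of
$Y$ in the torus, that is, when the element lies in $IL$. Hence
\[
  J_\D=J(I).
\]

\subsection{The tropical variety}

\begin{lemma}\label{lem-weights}
Every $\omega\in\Trop(J_\D)$ equals $\pi^*(w,z)$ for some $w\in\Trop(I)$ and $z\in N_\Rr$. The
kernel of $\pi^*$ is $\Rr\mathbf 1\times\{0\}$.
\end{lemma}

\begin{proof}
We first note that $S$ has arbitrarily large layers. The set $\sum_i\Delta_i\subsetneq\sigma$
misses $0$, since otherwise it would contain $\sigma$. So $\sum_i\Delta_i(u)>0$ for every
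lattice point $u$ in the interior of $\sigma^\vee$. Given $n\geq0$, choose $k>0$ with
$\sum_i\lfloor\Delta_i(ku)\rfloor\geq n$, and then integers $a_i\geq-\Delta_i(ku)$ with sum
$-n$. For these,
\begin{equation}\label{eq-large}
  x^aP_n\,\chi^{ku}\subseteq\Cc[S].
\end{equation}

Let $\omega\in\Trop(J_\D)$. Two monomials in the $y_j$ with the same image under $\pi$ have
the same weight, because their difference lies in $J_\D$. So $\omega$ defines an additive
function $S\to\Rr$. This extends to the group generated by $S$, and then to
$\Zz^{m+1}\times M$, which says that $\omega=\pi^*(w,z)$ for some $(w,z)$. If
$w\notin\Trop(I)$, then by (A) some form $f\in I$, say of degree $n$, has a monomial as its
initial form. By \eqref{eq-large} we can lift $x^af\chi^{ku}$. The lift lies in $J_\D$ and has
a monomial as its initial form, a contradiction.

Finally, $(\mathbf 1,0)$ vanishes on $S$. If $(w,z)$ vanishes on $S$, then \eqref{eq-large}
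with $n=1$ gives $w\in\Rr\mathbf 1$, and then $\langle z,u\rangle=0$ for each interior lattice
point $u$ of $\sigma^\vee$. These points span $M_\Rr$ because $\sigma$ is pointed, so $z=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-Tvar}]
By Lemmas \ref{lem-lift} and \ref{lem-weights}, the linear map $\pi^*$ has kernel
$\Rr\mathbf 1\times\{0\}$ and sends $\Trop(I)\times N_\Rr$ onto $\Trop(J_\D)$. The claim about
prime initial ideals is Lemma \ref{lem-lift}.
\end{proof}

\section{Applications}

\subsection{Arrangement varieties}

We include a proof of the following well-known fact.

\begin{lemma}\label{lem-linear}
If $I\subseteq P$ is generated by linear forms, then so is $\ini_w(I)$ for every $w$. In
particular, $\ini_w(I)$ is prime.
\end{lemma}

\begin{proof}
Number the variables so that $w_0\leq\dots\leq w_m$. Row reduction gives generators
$x_i-\lambda_i$ of $I$, indexed by the set $E$ of pivots, where $\lambda_i$ is a linear form in
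the $x_j$ with $j>i$ and $j\notin E$. Their initial forms are $x_i-\bar\lambda_i$, where
$\bar\lambda_i$ is the part of $\lambda_i$ of weight $w_i$. Let $\rho$ and $\bar\rho$ be the
substitutions $x_i\mapsto\lambda_i$ and $x_i\mapsto\bar\lambda_i$ for $i\in E$. If $f\in I$ has
least weight $s$, then the part of $\rho(f)=0$ of weight $s$ is $\bar\rho(\ini_w(f))$.
Therefore
\[
  \ini_w(I)\subseteq\ker\bar\rho=\langle x_i-\bar\lambda_i\mid i\in E\rangle
  \subseteq\ini_w(I).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-arr}]
The variety is $X(\D)$ for some $\D=\sum_i\Delta_i\otimes V(\ell_i)$ on $\Pp^c$, where the
linear forms $\ell_0,\dots,\ell_m$ have no common zero. Its semi-canonical embeddings are those
of Section \ref{sec-Tvar}, with $Y$ the image of $[\ell_0:\dots:\ell_m]\colon\Pp^c\to\Pp^m$.
This is a linear space, so it is well-poised by Lemma \ref{lem-linear}. Apply Theorem
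\ref{thm-Tvar}.
\end{proof}

\subsection{The degree criterion}

Here we translate Theorem \ref{thm-Tvar} into the form of \cite[Theorem 1.4]{CM}. Let
$\fa\subseteq\Cc[t_1,\dots,t_m]$ be the ideal of $Y$ in the coordinates $t_i=x_i/x_0$. The map
$w\mapsto(0,w)$ identifies $\Trop(\fa)$ with $\Trop(I)/\Rr\mathbf 1$, so
$\Trop(J_\D)\cong\Trop(\fa)\times N_\Rr$. As in \cite[\S4.1]{CM}, let
$\mathcal G\subseteq\fa$ contain a Gr\"obner basis for each term order refining total degree.

\begin{corollary}\label{cor-degree}
Let $w\in\Trop(\fa)$. Suppose that $\ini_w(\fa)$ is prime and that $\deg\ini_w(g)=\deg g$ for
all $g\in\mathcal G$. Then for every $z\in N_\Rr$ the initial ideal of $J_\D$ at the image of
$(w,z)$ is prime.
\end{corollary}

\begin{proof}
Homogenization preserves primality. So by Theorem \ref{thm-Tvar} it is enough to show that
$\ini_{(0,w)}(I)$ is the homogenization of $\ini_w(\fa)$. It is contained in the latter, since
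setting $x_0=1$ in a form commutes with taking initial forms. Conversely, the homogenization is
spanned by the forms $x_0^nh(x/x_0)$ with $h\in\ini_w(\fa)$ isobaric of degree at most $n$. Let
$s$ be the weight of such an $h$, and choose $h+h'\in\fa$ as in (A). If $\deg h'\leq n$, then
$x_0^nh(x/x_0)$ is the initial form of $x_0^n(h+h')(x/x_0)\in I$, as desired.

To arrange that $\deg h'\leq n$, order monomials first by degree, then by declaring smaller
weight to be larger, and then lexicographically. By hypothesis, the leading term of each
$g\in\mathcal G$ has the least weight among the terms of $g$. If $\deg h'>n$, the leading term
of $h+h'$ is a term of $h'$, so its weight exceeds $s$. It is also the leading term of $\mu g$
for some term $\mu$ and some $g\in\mathcal G$. All terms of $\mu g$ then have weight greater
than $s$, and we may replace $h'$ by $h'-\mu g$. This lowers the leading monomial, so after
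finitely many steps $\deg h'\leq n$.
\end{proof}

\begin{example}
Take $N=\Zz$, $\Delta_0=[1,\infty)$, and $\Delta_i=[0,\infty)$ for $i>0$. The semi-canonical
generators are the $(x_i/x_0)\chi$, and $J_\D$ is $I$ with its variables renamed. So primality
of $\ini_w(I)$ is the weakest hypothesis under which Theorem \ref{thm-Tvar} gives a prime
initial ideal for every $\D$.

The same divisor shows that a prime cone in \cite[Theorem 1.4]{CM} has to be understood in the
polynomial ring, as in \cite[Definition 1.1]{CM} and Corollary \ref{cor-degree}, and not in the
Laurent ring. For the smooth conic $g=1+t_1^2+t_1t_2$ and $w=(-1,-1)$, the initial form
$t_1(t_1+t_2)$ has the degree of $g$ and is prime in the Laurent ring. But the corresponding
initial ideal of $J_\D\cong I$ is $\langle x_1(x_1+x_2)\rangle$.
\end{example}

\subsection{Hypertoric varieties}

Let $I\subseteq P$ be a linear ideal without monomials. The equations
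$f(p_0q_0,\dots,p_mq_m)=0$, for $f\in I$, define a subvariety $Z\subseteq\Aa^{2m+2}$. A
hypertoric variety is a GIT quotient of such a $Z$ by a torus that acts diagonally and fixes
each product $p_iq_i$; see \cite{HS} and \cite[\S5.2]{CM}. The final application in \cite{CM}
now follows without computing a polyhedral divisor.

\begin{corollary}
The variety $Z$ is well-poised, and every hypertoric variety has a well-poised embedding in a
product of an affine space and a projective space.
\end{corollary}

\begin{proof}
Take $\Gamma=0$ and $M=\Zz^{m+1}$ with basis $e_0,\dots,e_m$. Define $\pi(p_i)=\chi^{e_i}$ and
$\pi(q_i)=x_i\chi^{-e_i}$. Then $\pi$ is an isomorphism onto $\Cc[S]$, where $S$ is layered with
$b_i=\max(0,-u_i)$. By (B), the graded piece $x^bP\chi^u$ meets $IL$ in $x^bI\chi^u$. Since
$\pi(p_iq_i)=x_i$, the prime ideal $J(I)$ is therefore generated by the equations of $Z$. The
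map $\pi^*$ is bijective, and $\pi^*(w,z)\in\Trop(J(I))$ forces $w\in\Trop(I)$ because
$I\subseteq\Cc[S]$. So $Z$ is well-poised by Lemmas \ref{lem-lift} and \ref{lem-linear}. Theorem
\ref{thm-quotient}, which allows nonconstant invariants such as the $p_iq_i$, gives the second
claim.
\end{proof}

\begin{thebibliography}{Shi12}

\bibitem[AH06]{AH}
K.~Altmann and J.~Hausen,
\emph{Polyhedral divisors and algebraic torus actions},
Math. Ann. \textbf{334} (2006), 557--607.

\bibitem[CM20]{CM}
J.~Cummings and C.~Manon,
\emph{The well-poised property and torus quotients},
arXiv:2009.09105.

\bibitem[HS02]{HS}
T.~Hausel and B.~Sturmfels,
\emph{Toric hyperk\"ahler varieties},
Doc. Math. \textbf{7} (2002), 495--534.

\bibitem[IM19]{IM}
N.~Ilten and C.~Manon,
\emph{Rational complexity-one $T$-varieties are well-poised},
Int. Math. Res. Not. IMRN (2019), no.~13, 4198--4232; arXiv:1704.01629.

\bibitem[MS15]{MS}
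D.~Maclagan and B.~Sturmfels,
\emph{Introduction to Tropical Geometry},
Graduate Studies in Mathematics, vol.~161, American Mathematical Society, 2015.

\bibitem[Shi12]{Shibuta}
T.~Shibuta,
\emph{Gr\"obner bases of contraction ideals},
J. Algebraic Combin. \textbf{36} (2012), 1--19. Section numbers refer to arXiv:1010.5768.

\bibitem[Sul07]{Sullivant}
S.~Sullivant,
\emph{Toric fiber products},
J. Algebra \textbf{316} (2007), 560--577. Numbering refers to arXiv:math/0602052.

\end{thebibliography}

\end{document}
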